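\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[One inequality for multivariable signatures]{Multivariable signatures: one inequality for genus bounds and \texorpdfstring{$0.5$--solvable}{0.5-solvable} cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
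Conway, Nagel and Toffoli proved a genus bound for the multivariable signature and nullity of colored links. By a separate and much longer argument, they showed that both invariants are preserved by $0.5$-solvable cobordisms. We derive the two theorems, in full and in the topological category, from a single inequality. Its proof compares the dimensions of an isotropic subspace and of its orthogonal complement. No index theory, bordism groups or Wall correction terms are needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Let $L=L_1\cup\dots\cup L_\mu$ be a \emph{$\mu$-colored link}, that is, an oriented link in $S^3$ divided into $\mu$ sublinks. A point $\omega$ of $\T^\mu:=(S^1\sm\{1\})^\mu$ determines a coefficient system $\C^\omega$ on the exterior $X_L$, in which the meridians of $L_i$ act by $\omega_i$. If $F=F_1\cup\dots\cup F_\mu$ is a union of transverse surfaces in $D^4$ with $\partial F_i=L_i$, then this system extends over the exterior $W_F$ of $F$. The \emph{multivariable signature} and \emph{nullity} of $L$ are
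\[ \sigma_L(\omega)=\sign_\omega W_F,\qquad \eta_L(\omega)=\dim H_1(X_L;\C^\omega), \]
where $\sign_\omega$ is the signature of the twisted intersection form. This definition goes back to Viro~\cite{Viro} and is the one adopted by Conway, Nagel and Toffoli~\cite{CNT}. It agrees with that of Cimasoni and Florens~\cite{CF}, and for $\mu=1$ with that of Levine and Tristram; see~\cite[Section 3.2]{CNT}. We shall not need this agreement.

Throughout, manifolds are topological, compact and oriented, and submanifolds are locally flat. Set $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$. Following~\cite{NP,CNT}, we write $\T^\mu_!$ for the set of $\omega\in\T^\mu$ such that $q(\omega)\neq0$ whenever $q\in\Lambda$ satisfies $q(1,\dots,1)=\pm1$.

Let $Z$ be a connected $4$-manifold with $\partial Z=-S^3\sqcup S^3$. A \emph{colored cobordism} in $Z$ from $L$ to $L'$ is a union $\Sigma=\Sigma_1\cup\dots\cup\Sigma_\mu$ of properly embedded surfaces, meeting each other only in transverse double points, such that $\partial\Sigma_i=-L_i\sqcup L_i'$ and every component of every $\Sigma_i$ reaches both boundary spheres. The first main theorem of~\cite{CNT} is an extension of the Murasugi-Tristram inequality.

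\begin{theorem}[{\cite[Theorems 1.2 and 3.7]{CNT}}]\label{thm:Genus}
Suppose that $L$ and $L'$ are joined by a colored cobordism $\Sigma\subset S^3\times[0,1]$ with $c$ double points. Then every $\omega\in\T^\mu_!$ satisfies
\[ |\sigma_L(\omega)-\sigma_{L'}(\omega)|+|\eta_L(\omega)-\eta_{L'}(\omega)|\le c-\sum_{i=1}^\mu\chi(\Sigma_i). \]
\end{theorem}

The second concerns Cha's relation of $0.5$-solvable cobordism~\cite{Cha}, which is recalled in Definition~\ref{def:Solvable}.

\begin{theorem}[{\cite[Theorem 1.5]{CNT}}]\label{thm:Solvable}
Suppose that $L$ and $L'$ are $0.5$-solvable cobordant. Then $\sigma_L(\omega)=\sigma_{L'}(\omega)$ and $\eta_L(\omega)=\eta_{L'}(\omega)$ for every $\omega\in\T^\mu_!$.
\end{theorem}

We obtain both as special cases of the next result. Given a colored cobordism with exterior $W$, call a homomorphism $H_1(W;\Z)\to\Z^\mu$ \emph{meridional} if it maps each meridian of $\Sigma_i$ to the $i$-th basis vector. Such a homomorphism defines homology and intersection forms with coefficients in $\Lambda$.

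\begin{theorem}\label{thm:Main}
Let $W$ be the exterior of a colored cobordism in $Z$ from $L$ to $L'$. Assume that $H_1(W;\Z)$ is generated by meridians and carries a meridional homomorphism. Let $r\geq0$, and let $l_1,\dots,l_r\in H_2(W;\Lambda)$ and $d_1,\dots,d_r\in H_2(W;\Z)$ be classes such that
\begin{enumerate}
\item the $\Lambda$-valued intersection form vanishes on all pairs $(l_i,l_k)$;
\item the image of $l_i$ in $H_2(W;\Z)$ has intersection number $\delta_{ik}$ with $d_k$.
\end{enumerate}
Then every $\omega\in\T^\mu_!$ satisfies
\[ |\sigma_{L'}(\omega)-\sigma_L(\omega)+\sign Z|+|\eta_L(\omega)-\eta_{L'}(\omega)|\le\chi(W)-2r. \]
\end{theorem}

For $r=0$, which is all that Theorem~\ref{thm:Genus} requires, the count goes as follows. The twisted homology of $W$ relative to either link exterior is concentrated in degree two. Hence $H_2(W;\C^\omega)$ has dimension at most $\chi(W)+\eta_L(\omega)$, and the radical of its intersection form has dimension at least $\eta_{L'}(\omega)$. The difference of these two numbers bounds the signature. In general, each class $l_i$ lowers the bound by two. A $0.5$-solvable cobordism is the exterior of a family of annuli for which the bound drops to zero.

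\begin{remark}\label{rem:Comparison}
For the genus bound, this count replaces the computation in~\cite[Section 3.4]{CNT} of the twisted homology of $W$ and $\partial W$ and of the cokernel of the map between them. A comparison of ranks replaces the localization and chain contraction argument. For Theorem~\ref{thm:Solvable}, the proof in~\cite{CNT} uses the bordism groups of $\Z^\mu$, the Atiyah-Patodi-Singer theorem, cobordisms between plumbed $3$-manifolds, Wall's non-additivity theorem and special CW-models of $W$, and it treats the nullity and the signature separately. None of these steps occurs here. We use no result of~\cite{CNT}, and we also prove the two facts about $\sign_\omega$ that are quoted there, namely its additivity and the independence of $\sigma_L$ from $F$. The foundational results on which we do rely are stated in Sections~\ref{sub:Twisted} and~\ref{sub:Setup}.
\end{remark}

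\begin{remark}\label{rem:Credit}
Three of our tools come from Viro's paper~\cite{Viro}: the acyclicity of circle bundles, the estimate of twisted homology by homology modulo a prime, and the use of a $5$-dimensional cobordism to compare bounding surfaces. Degtyarev, Florens and Lecuona extended his cobordism approach to other smooth ambient manifolds~\cite[Section 4]{DFL}, and Proposition~\ref{prop:Closed} is in substance their result. We prove it by writing down equations for the cobordism, which also takes care of the topological case. From the result of~\cite{DFL}, Conway and Nagel derived an inequality which is essentially the case $r=0$ of Theorem~\ref{thm:Main}; see~\cite[Section 3]{CN}. Lemma~\ref{lem:Prime}(2) is a chain-level version of an argument of Cochran, Orr and Teichner~\cite[Proposition 4.3]{COT}, which was adapted to $\C^\omega$ in~\cite[Section 5.5]{CNT}. The main contribution of this note is the term $-2r$, together with the count that yields it for the signature and the nullity at once.
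\end{remark}

\medbreak
Section~\ref{sec:Prelim} contains three short lemmas on signatures and twisted homology. Section~\ref{sec:Surfaces} computes the twisted signature of the exterior of a colored cobordism. Theorems~\ref{thm:Main} and~\ref{thm:Genus} are proved in Section~\ref{sec:Genus}, and Theorem~\ref{thm:Solvable} in Section~\ref{sec:Solvable}.

\section{Twisted signatures and concordance roots}\label{sec:Prelim}

Section~\ref{sub:Twisted} fixes the notation. Section~\ref{sub:Isotropic} deals with isotropic subspaces and deduces the additivity of the signature. Section~\ref{sub:Roots} explains how the assumption $\omega\in\T^\mu_!$ is used.

\subsection{Twisted homology and intersection forms}\label{sub:Twisted}
The material of this subsection is standard; see for instance~\cite[Section 2]{DFL} or the appendices of~\cite{Viro}.
\medbreak
A space \emph{over $\Z^\mu$} is a space $Y$ with a homomorphism $H_1(Y;\Z)\to\Z^\mu$. For $A\subset Y$, the associated cover gives a complex $C(Y,A;\Lambda)$ of $\Lambda$-modules. For a $\Lambda$-module $R$, we write $H_*(Y,A;R)$ for the homology of $R\otimes_\Lambda C(Y,A;\Lambda)$. The module $\C^\omega$ is $\C$ with $t_i$ acting by $\omega_i$. On $\Z$ and on the finite field $\F_p$ every $t_i$ acts by $1$, so these give ordinary homology. We call $Y$ \emph{acyclic} if $H_*(Y;\C^\omega)=0$.

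Compact manifolds have the homotopy type of finite CW-complexes~\cite{West}. For the pairs of manifolds below, we may thus take $C(Y,A;\Lambda)$ to be a bounded complex of finitely generated free modules. In particular, $\chi(Y,A)$ can be computed with $\C^\omega$-coefficients.

Let $Y$ be an $n$-manifold over $\Z^\mu$ whose boundary is the union of two $(n-1)$-manifolds $A$ and $B$, possibly empty, with $A\cap B=\partial A=\partial B$. By Poincar\'e-Lefschetz duality, for $R=\C^\omega$ or $R=\F_p$ the intersection pairing
\begin{equation}\label{eq:Duality}
H_k(Y,A;R)\times H_{n-k}(Y,B;R)\to R
\end{equation}
is nonsingular. It is sesquilinear in the first case and bilinear in the second. Intersection pairings are compatible with inclusions and with changes of coefficients that respect the involutions, such as $\Lambda\to\C^\omega$ and $\Lambda\to\Z\to\F_p$.

For $n=4$, the intersection form $\lambda$ on $H_2(Y;\C^\omega)$ is Hermitian, and $\sign_\omega Y$ denotes its signature. If $V$ is a $5$-manifold over $\Z^\mu$, then by duality the kernel of $H_2(\partial V;\C^\omega)\to H_2(V;\C^\omega)$ is its own orthogonal complement, so that
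\begin{equation}\label{eq:Boundary}
\sign_\omega\partial V=0.
\end{equation}

\subsection{Isotropic subspaces and additivity}\label{sub:Isotropic}
One familiar fact of linear algebra gives both the additivity of the signature and, later on, the main inequality.

\begin{lemma}\label{lem:Isotropic}
Let $H$ be a finite-dimensional complex vector space with a possibly singular Hermitian form, and let $U$ be a subspace with $U\subset U^\perp$. Then
\[ \sign H=\sign U^\perp\qquad\text{and}\qquad|\sign H|\le\dim U^\perp-\dim U. \]
\end{lemma}
\begin{proof}
The inequality follows from the equality, because $U$ lies in the radical of $U^\perp$. To prove the equality, divide by the radical of $H$, which is contained in $U^\perp$. We may then assume that $H$ is nonsingular. Now $U$ is the whole radical of $U^\perp$, so $U^\perp=U\oplus N$ with $N$ nonsingular, and $H=N\oplus N^\perp$. The nonsingular space $N^\perp$ has dimension $2\dim U$ and contains $U$. Its signature is therefore zero, and $\sign H=\sign N=\sign U^\perp$.
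\end{proof}

The next lemma is Novikov additivity. The classical proof still applies when the separating hypersurface has acyclic boundary.

\begin{lemma}\label{lem:Additivity}
Let $E$ be a $4$-manifold over $\Z^\mu$ which is cut into $E_1$ and $E_2$ by a properly embedded $3$-manifold $X$. If $\partial X$ is acyclic, then
\[ \sign_\omega E=\sign_\omega E_1+\sign_\omega E_2. \]
\end{lemma}
\begin{proof}
Use $\C^\omega$-coefficients. Let $U$ be the image of $H_2(X)$ in $H_2(E)$, and let $\partial\colon H_2(E)\to H_1(X)$ be the Mayer-Vietoris map. Up to sign, the intersection in $E$ of $x\in H_2(E)$ with $y\in H_2(X)$ equals the intersection in $X$ of $\partial x$ with $y$. As $\partial X$ is acyclic, the pairing $H_1(X)\times H_2(X)\to\C$ is nonsingular by~\eqref{eq:Duality}. Hence $U^\perp=\ker\partial$. This is the image of $H_2(E_1)\oplus H_2(E_2)$, so it contains $U$. The orthogonal sum of the forms of $E_1$ and $E_2$ is the pullback of the form on $U^\perp$ under a surjection, and so has the same signature. Now apply Lemma~\ref{lem:Isotropic}.
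\end{proof}

\subsection{Concordance roots and reduction modulo a prime}\label{sub:Roots}
The points of $\T^\mu$ outside $\T^\mu_!$ are called concordance roots in~\cite{CNT}. At all other points, twisted homology is controlled by homology with coefficients in a finite field; compare~\cite[Appendix C]{Viro}.

\begin{lemma}\label{lem:Prime}
For each $\omega\in\T^\mu_!$ there is a prime $p$ such that the following holds for every complex $C$ of finitely generated free $\Lambda$-modules.
\begin{enumerate}
\item If $H_k(\F_p\otimes_\Lambda C)=0$, then $H_k(\C^\omega\otimes_\Lambda C)=0$.
\item Assume that $H_3(\F_p\otimes_\Lambda C)=0$. If $l_1,\dots,l_r\in H_2(C)$ have linearly independent images in $H_2(\F_p\otimes_\Lambda C)$, then they have linearly independent images in $H_2(\C^\omega\otimes_\Lambda C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\{q(1,\dots,1)\mid q\in\Lambda,\ q(\omega)=0\}$ is an ideal of $\Z$ that does not contain~$1$. It therefore lies in $p\Z$ for some prime $p$. So an element of $\Lambda$ with nonzero image in $\F_p$ has nonzero value at $\omega$. Applying this to minors, we see that the rank of each differential of $C$ over $\C^\omega$ is at least its rank over $\F_p$. This proves~(1).

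For (2), enlarge $C$ to a complex $D$ by adding $r$ free generators in degree $3$, whose boundaries are cycles representing the $l_i$. For $R=\F_p$ and for $R=\C^\omega$, there is an exact sequence
\[ 0\to H_3(R\otimes_\Lambda C)\to H_3(R\otimes_\Lambda D)\to R^r\xrightarrow{(l_1,\dots,l_r)}H_2(R\otimes_\Lambda C). \]
The assumptions give $H_3(\F_p\otimes_\Lambda D)=0$. By (1) we get $H_3(\C^\omega\otimes_\Lambda D)=0$, so the last map is injective for $R=\C^\omega$.
\end{proof}

\section{Colored surfaces and their signatures}\label{sec:Surfaces}

Section~\ref{sub:Setup} describes the exteriors of colored surfaces. Their twisted signature is computed in Section~\ref{sub:Closed} for a closed ambient manifold, and in Section~\ref{sub:Cobordism} for a colored cobordism. In this section $\omega$ is an arbitrary point of $\T^\mu$.

\subsection{Set-up}\label{sub:Setup}
Two foundational results on topological $4$-manifolds will be used. Neither is needed in the smooth category.
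\begin{itemize}
\item A properly embedded locally flat surface in a $4$-manifold has a normal vector bundle, which may be prescribed along the boundary and near finitely many points~\cite[Section 9.3]{FQ}.
\item If $z_0$ is an interior point of a connected $4$-manifold $W$, then any smooth structure on $\partial W$ extends over $W\sm\{z_0\}$; see~\cite[Corollary 2.2.3]{Quinn} and~\cite[Section 8.2]{FQ}.
\end{itemize}
\medbreak
A \emph{colored submanifold} of a manifold $Y$ is a union $G=G_1\cup\dots\cup G_\mu$ of proper codimension two submanifolds which are pairwise transverse and have no triple points. We shall meet links, surfaces in $4$-manifolds and, once, smooth $3$-manifolds with trivial normal bundles in a $5$-manifold. In each case we can choose closed tubular neighborhoods such that
\[ \nu G_i\cap\nu G_k=(G_i\cap G_k)\times D^2\times D^2\qquad(i\neq k), \]
where the two disc factors are the fibers of $\nu G_i$ and $\nu G_k$. Let $\nu G$ be their union. The \emph{exterior} $W_G$ is the closure of $Y\sm\nu G$, and the \emph{frontier} is $P_G=W_G\cap\nu G$. Since $W_G$ is a deformation retract of $Y\sm G$, its homology and intersection form do not depend on these choices. Meridional homomorphisms $H_1(W_G;\Z)\to\Z^\mu$ are defined as in the introduction.

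\begin{lemma}\label{lem:Acyclic}
If $W_G$ is equipped with a meridional homomorphism, then $P_G$ and $\partial P_G$ are acyclic.
\end{lemma}
\begin{proof}
A meridian of $G_i$ has the twisted chain complex $\C\xrightarrow{\omega_i-1}\C$, so it is acyclic. By induction over the cells of the base, so is any bundle over a finite complex whose fibers are such meridians. Both $P_i:=W_G\cap\nu G_i$ and $P_i\cap(P_1\cup\dots\cup P_{i-1})$ are bundles of this kind. By the Mayer-Vietoris sequence, $P_G=P_1\cup\dots\cup P_\mu$ is acyclic. The same argument applies to $\partial P_G=P_{\partial G}$.
\end{proof}

If $F$ is a colored surface in $Y=D^4$ or $Y=S^3\times[0,1]$, then the exact sequence of the pair, excision and duality give
\begin{equation}\label{eq:H1}
H_1(W_F;\Z)\cong H_2(Y,W_F;\Z)\cong H_2(\nu F,P_F;\Z)\cong H^2(F,\partial F;\Z).
\end{equation}
Thus $H_1(W_F;\Z)$ has a basis consisting of one meridian for each component of each $F_i$, and there is a unique meridional homomorphism. A colored surface $F\subset D^4$ with $\partial F_i=L_i$ is called a \emph{bounding surface} for $L$. One is obtained by pushing Seifert surfaces of the $L_i$ into $D^4$ in general position.

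\subsection{Surfaces in closed \texorpdfstring{$4$--manifolds}{4-manifolds}}\label{sub:Closed}
We write each surface as the zero set of a complex-valued function, and translate the functions until they have no zeros left.

\begin{proposition}\label{prop:Closed}
Let $F$ be a colored surface in a closed connected $4$-manifold $N$, and let $\varphi\colon H_1(W_F;\Z)\to\Z^\mu$ be meridional. Then $\sign_\omega W_F=\sign N$.
\end{proposition}
\begin{proof}
The neighborhood $\nu F$ is a plumbing of disc bundles, so it has a smooth structure in which the $F_i$ are smooth and transverse. Extend this structure over $N\sm\{z_0\}$, where $z_0$ is an interior point of $W_F$. The functions on $N$ constructed below will be equal to $1$ near $z_0$ and smooth elsewhere.

We first find equations for $F$. The $i$-th coordinate of $\varphi$ vanishes on the meridians of the $F_k$ with $k\ne i$. It therefore factors through $H_1(N\sm F_i;\Z)$, and is induced by a map $u_i\colon N\sm F_i\to S^1$. This map has degree one on each fiber of the normal circle bundle of $F_i$. The space of degree one self-maps of a circle deformation retracts, equivariantly, onto the rotations, so after a homotopy $u_i$ is an isometry on each fiber. It then defines a trivialization $\nu F_i\cong F_i\times D^2$, and we may assume that $u_i(x,w)=w/|w|$ in these coordinates. Multiply $u_i$ by a function $N\sm F_i\to(0,1]$ which equals $|w|$ near $F_i$ and $1$ outside $\nu F_i$. The product extends to a function $f_i\colon N\to\C$ with $|f_i|\le1$, for which $0$ is a regular value and $f_i^{-1}(0)=F_i$. By construction,
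\[ f=(f_1,\dots,f_\mu)\colon N\sm F\to(\C\sm\{0\})^\mu \]
induces $\varphi$ on first homology.

Next, for $a\in\C^\mu$, consider
\[ g\colon N\times[0,1]\to\C^\mu,\qquad g(z,t)=f(z)-ta. \]
For a nonempty $J\subset\{1,\dots,\mu\}$, let a subscript $J$ select the coordinates in $J$. By Sard's theorem, for almost every $a$, each $a_J$ is a regular value of the map $(z,t)\mapsto f_J(z)/t$ on $(N\sm\{z_0\})\times(0,1)$. Fix such an $a$ with $|a_i|>1$ and $a_i\notin\R$ for all $i$. Then no $g_i$ vanishes on $N\times\{1\}$ or near $\{z_0\}\times[0,1]$. Moreover, $0$ is a regular value of each $g_J$. For $t>0$, this follows from $g_J=t\,(f_J/t-a_J)$. For $t=0$, it is already a regular value of $f_J$, because the $F_i$ are transverse and have no triple points.

The sets $G_i=g_i^{-1}(0)$ are thus pairwise transverse smooth $3$-manifolds with $\partial G_i=F_i\times\{0\}$, and the $g_i$ trivialize their normal bundles. There are no triple points, since a $5$-manifold admits no submersion to $\C^3$. Hence $G=\bigcup_iG_i$ is a colored submanifold of $N\times[0,1]$, and $g$ induces a meridional homomorphism on $H_1(W_G;\Z)$ which extends $\varphi$. We have
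\[ \partial W_G=-(W_F\cup P_G)\sqcup(N\times\{1\}). \]
By Lemma~\ref{lem:Acyclic}, both $P_G$ and $W_F\cap P_G=\partial P_G$ are acyclic. The inclusion of $W_F$ into $W_F\cup P_G$ therefore identifies their twisted intersection forms. On $N\times\{1\}$, each $g_i$ takes values in the disc of radius $1$ about $-a_i$. This disc misses $0$, so the coefficient system on $N\times\{1\}$ is trivial. Equation~\eqref{eq:Boundary} now reads $-\sign_\omega W_F+\sign N=0$.
\end{proof}

\subsection{The signature of a colored cobordism}\label{sub:Cobordism}
Given a connected $4$-manifold $Z$ with $\partial Z=-S^3\sqcup S^3$, we write $\widehat Z=D^4\cup Z\cup-D^4$. This closed manifold has the same signature as $Z$.

\begin{corollary}\label{cor:Cobordism}
The integer $\sigma_L(\omega)=\sign_\omega W_F$ is the same for all bounding surfaces $F$ of $L$. If $W$ is the exterior of a colored cobordism $\Sigma\subset Z$ from $L$ to $L'$, equipped with a meridional homomorphism, then
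\[ \sign_\omega W=\sigma_{L'}(\omega)-\sigma_L(\omega)+\sign Z. \]
\end{corollary}
\begin{proof}
Take any bounding surfaces $F$ for $L$ and $F'$ for $L'$. The colored surface $F\cup\Sigma\cup-F'$ in $\widehat Z$ has exterior $W_F\cup_{X_L}W\cup_{X_{L'}}-W_{F'}$. The three meridional homomorphisms agree on the link exteriors, so they extend to one on the union. The tori $\partial X_L$ and $\partial X_{L'}$ are acyclic by Lemma~\ref{lem:Acyclic}. Proposition~\ref{prop:Closed} and Lemma~\ref{lem:Additivity} give
\[ \sign_\omega W_F+\sign_\omega W-\sign_\omega W_{F'}=\sign Z. \]
For the product cobordism $L\times[0,1]\subset S^3\times[0,1]$, the forms of $W$ and $Z$ vanish. This proves the first assertion, and the displayed equation is then the second.
\end{proof}

\section{The genus bound}\label{sec:Genus}

We prove Theorem~\ref{thm:Main} in Section~\ref{sub:ProofMain}, and specialize it to $S^3\times[0,1]$ in Section~\ref{sub:ProofGenus}.

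\subsection{Proof of the main inequality}\label{sub:ProofMain}
We keep the notation of Theorem~\ref{thm:Main} and abbreviate $X=X_L$, $X'=X_{L'}$, $\eta=\eta_L(\omega)$ and $\eta'=\eta_{L'}(\omega)$. The boundary of $W$ is the union of $X$, $X'$ and the frontier $P$ of the cobordism.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $p$ be the prime that Lemma~\ref{lem:Prime} assigns to $\omega$. Each component of each $\Sigma_i$ reaches both spheres, and meridians generate $H_1(W;\Z)$. So $X$ and $X'\cup P$ are connected, and the first homology of each maps onto $H_1(W;\Z)$. It follows that $H_k(W,X;\F_p)$ and $H_k(W,X'\cup P;\F_p)$ vanish for $k\le1$. By~\eqref{eq:Duality}, $H_k(W,X;\F_p)=0$ for all $k\neq2$. The same holds for $X'$, and Lemma~\ref{lem:Prime}(1) gives
\begin{equation}\label{eq:Concentrated}
H_k(W,X;\C^\omega)=0=H_k(W,X';\C^\omega)\qquad\text{for }k\ne2.
\end{equation}
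Intersection with $d_k$ defines a linear form on $H_2(W,X';\F_p)$ whose value on $l_i$ is $\delta_{ik}$. The $l_i$ are therefore linearly independent in this space. By Lemma~\ref{lem:Prime}(2), they are linearly independent in $H_2(W,X';\C^\omega)$.

From now on the coefficients are $\C^\omega$. Consider the maps
\[ j\colon H_2(W)\to H_2(W,X),\qquad j'\colon H_2(W)\to H_2(W,X'). \]
By~\eqref{eq:Concentrated}, we have $\ker j\cong H_2(X)$ and $\dim H_2(W,X)=\chi(W,X)$. The space $H_2(X)$ is dual to $H_1(X,\partial X)\cong H_1(X)$, and $\chi(X)=0$. The same applies to $X'$, and so
\[ \dim\ker j=\eta,\qquad\dim\ker j'=\eta',\qquad\dim H_2(W,X)=\chi(W). \]
Since $P$ and $P\cap X'=\partial X'$ are acyclic, $H_2(W,X')\cong H_2(W,X'\cup P)$. Thus~\eqref{eq:Duality} provides a nonsingular pairing $\langle\ ,\ \rangle$ between $H_2(W,X)$ and $H_2(W,X')$, and the intersection form of $W$ is
\[ \lambda(x,y)=\langle j(x),j'(y)\rangle. \]

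Let $U\subset H_2(W)$ be spanned by $\ker j'$ and the images of the $l_i$. As $\ker j'$ lies in the radical of $\lambda$, and $\lambda(l_i,l_k)=0$, we have $U\subset U^\perp$. The independence of the $j'(l_i)$ shows that $\dim j'(U)=r$ and
\[ \dim U=\eta'+r. \]
The annihilator of $j'(U)$ in $H_2(W,X)$ has dimension $\chi(W)-r$, and $U^\perp$ is its preimage under $j$. Hence
\[ \dim U^\perp\le\eta+\chi(W)-r. \]
Lemma~\ref{lem:Isotropic} now yields $|\sign_\omega W|+\eta'-\eta\le\chi(W)-2r$. Exchanging the roles of $X$ and $X'$ gives the same inequality with $\eta-\eta'$, so that
\[ |\sign_\omega W|+|\eta-\eta'|\le\chi(W)-2r. \]
It remains to substitute the value of $\sign_\omega W$ from Corollary~\ref{cor:Cobordism}.
\end{proof}

\subsection{Cobordisms in \texorpdfstring{$S^3\times[0,1]$}{S3 x [0,1]}}\label{sub:ProofGenus}
Here only the Euler characteristic of the exterior is left to compute.

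\begin{proof}[Proof of Theorem~\ref{thm:Genus}]
By~\eqref{eq:H1}, Theorem~\ref{thm:Main} applies with $Z=S^3\times[0,1]$ and $r=0$, and here $\sign Z=0$. Both $Z$ and the acyclic space $P_\Sigma$ have Euler characteristic zero, so $\chi(W)=-\chi(\nu\Sigma)$. The neighborhood $\nu\Sigma$ deformation retracts onto $\Sigma$, which arises from the disjoint union of the $\Sigma_i$ by identifying $c$ pairs of points. Therefore $\chi(W)=c-\sum_i\chi(\Sigma_i)$.
\end{proof}

\section{Invariance under \texorpdfstring{$0.5$--solvable}{0.5-solvable} cobordisms}\label{sec:Solvable}

We recall the definition from~\cite[Definition 2.8]{Cha} and~\cite[Section 5.2]{CNT}, and then exhibit a $0.5$-solvable cobordism as the exterior of a colored cobordism.

\begin{definition}\label{def:Solvable}
Let $L$ and $L'$ be $\mu$-colored links. Suppose that $W$ is a connected $4$-manifold with $\partial W=-X_L\cup X_{L'}$, where the boundary tori are matched by a color-preserving bijection of the components and are glued meridian to meridian and longitude to longitude. Set $H=H_1(W;\Z)$. Then $W$ is a \emph{$0.5$-solvable cobordism} if the maps from $H_1(X_L;\Z)$ and $H_1(X_{L'};\Z)$ to $H$ are isomorphisms, and there are classes $l_1,\dots,l_r\in H_2(W;\Z[H])$ and $d_1,\dots,d_r\in H_2(W;\Z)$ such that
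\begin{enumerate}
\item the $\Z[H]$-valued intersection form vanishes on all pairs $(l_i,l_k)$;
\item the image of $l_i$ in $H_2(W;\Z)$ has intersection number $\delta_{ik}$ with $d_k$;
\item $2r\ge\rk H_2(W,X_L;\Z)$.
\end{enumerate}
If such a $W$ exists, $L$ and $L'$ are \emph{$0.5$-solvable cobordant}.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:Solvable}]
Thicken the tori $X_L\cap X_{L'}$ to a copy of $L\times S^1\times[0,1]$ in $\partial W$, with the meridians as the $S^1$ factor. Glue along it to form
\[ Z=W\cup\big(L\times D^2\times[0,1]\big). \]
This fills both link exteriors along their meridians, so $\partial Z=-S^3\sqcup S^3$. The annuli $L\times\{0\}\times[0,1]$ form a colored cobordism in $Z$ from $L$ to $L'$ with exterior $W$. Their meridians are a basis of $H\cong H_1(X_L;\Z)$, so there is a meridional homomorphism $H\to\Z^\mu$. The images of the $l_i$ in $H_2(W;\Lambda)$, together with the $d_k$, satisfy the hypotheses of Theorem~\ref{thm:Main}. As $H_0(W,X_L;\Z)$ and $H_4(W,X_L;\Z)$ vanish,
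\[ \chi(W)=\chi(W,X_L)\le\rk H_2(W,X_L;\Z)\le2r. \]
The right-hand side in Theorem~\ref{thm:Main} is thus at most zero. For every $\omega\in\T^\mu_!$ we obtain
\[ \eta_L(\omega)=\eta_{L'}(\omega)\qquad\text{and}\qquad\sigma_L(\omega)=\sigma_{L'}(\omega)+\sign Z. \]

Finally, we check that $\sign Z=0$. The map $H\to H_1(\widehat Z;\Z)$ is onto and kills the meridians, so $H_1(\widehat Z;\Z)=0$. Consequently $H_2(\widehat Z;\C)$ has dimension $\chi(\widehat Z)-2=\chi(W)$. Its intersection form is nonsingular, and by (1) and (2) the images of the $l_i$ span an isotropic subspace of dimension $r$. Lemma~\ref{lem:Isotropic} gives $|\sign Z|\le\chi(W)-2r\le0$.
\end{proof}

\begin{remark}
The rank of the Alexander module $H_1(X_L;\Lambda)$ is also invariant under $0.5$-solvable cobordism~\cite[Section 5.3]{CNT}. This is a special case of Theorem~\ref{thm:Solvable}. Indeed, if the coordinates of $\omega\in\T^\mu$ are algebraically independent, then evaluation at $\omega$ embeds the field of fractions of $\Lambda$ in $\C$. Hence $\omega\in\T^\mu_!$, and $\eta_L(\omega)$ is the rank in question.
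\end{remark}

\begin{thebibliography}{CNT20}

\bibitem[CF08]{CF}
David Cimasoni and Vincent Florens.
\newblock Generalized Seifert surfaces and signatures of colored links.
\newblock {\em Trans. Amer. Math. Soc.}, 360(3):1223--1264, 2008.

\bibitem[Cha14]{Cha}
Jae~Choon Cha.
\newblock Symmetric Whitney tower cobordism for bordered 3-manifolds and links.
\newblock {\em Trans. Amer. Math. Soc.}, 366(6):3241--3273, 2014.

\bibitem[CN19]{CN}
Anthony Conway and Matthias Nagel.
\newblock Stably slice disks of links.
\newblock arXiv:1901.01393, 2019.

\bibitem[CNT20]{CNT}
Anthony Conway, Matthias Nagel, and Enrico Toffoli.
\newblock Multivariable signatures, genus bounds, and $0.5$-solvable cobordisms.
\newblock {\em Michigan Math. J.}, 69(2):381--427, 2020. arXiv:1703.07540.

\bibitem[COT03]{COT}
Tim~D. Cochran, Kent~E. Orr, and Peter Teichner.
\newblock Knot concordance, Whitney towers and $L^2$-signatures.
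\newblock {\em Ann. of Math. (2)}, 157(2):433--519, 2003.

\bibitem[DFL18]{DFL}
Alex Degtyarev, Vincent Florens, and Ana~G. Lecuona.
\newblock Slopes and signatures of links.
\newblock arXiv:1802.01836, 2018.

\bibitem[FQ90]{FQ}
Michael~H. Freedman and Frank Quinn.
\newblock {\em Topology of 4-manifolds}, volume~39 of {\em Princeton Mathematical Series}.
\newblock Princeton University Press, 1990.

\bibitem[NP17]{NP}
Matthias Nagel and Mark Powell.
\newblock Concordance invariance of Levine-Tristram signatures of links.
\newblock {\em Doc. Math.}, 22:25--43, 2017.

\bibitem[Qui82]{Quinn}
Frank Quinn.
\newblock Ends of maps. III. Dimensions 4 and 5.
\newblock {\em J. Differential Geom.}, 17(3):503--521, 1982.

\bibitem[Vir09]{Viro}
Oleg Viro.
\newblock Twisted acyclicity of a circle and signatures of a link.
\newblock {\em J. Knot Theory Ramifications}, 18(6):729--755, 2009.

\bibitem[Wes77]{West}
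James West.
\newblock Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk.
\newblock {\em Ann. of Math. (2)}, 106(1):1--18, 1977.

\end{thebibliography}
\end{document}
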